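\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Undetectable Deviations, Information Rents,\\ and Surplus Extraction for Every Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of McAfee and Reny (1992) says that virtually all surplus can be extracted when types are compact, values and beliefs are continuous, and beliefs are probabilistically independent. We remove all three hypotheses and determine exactly how much can be extracted in expectation. For any prior on standard Borel type spaces, with any number of agents and goods and integrable private values, optimal revenue is the maximum over allocation rules of surplus less the agents' gains from statistically undetectable deviations. This value is approached by finite mechanisms that are exactly incentive compatible, individually rational, and feasible. We obtain a necessary and sufficient condition for surplus extraction under a given prior, and a McAfee--Reny theorem without topological assumptions, from which the original theorem follows. An example shows that the characterization fails for interdependent values.
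\end{abstract}

\section{Introduction}

When private information is correlated, a designer can test one agent's report against the reports of others. Cr\'emer and McLean (1985, 1988) showed that with finitely many types such tests can eliminate information rents, provided no type's belief is a mixture of the beliefs of other types. McAfee and Reny (1992) proved that the corresponding condition, probabilistic independence, makes rents arbitrarily small when the type space is compact and values and beliefs are continuous. Lopomo, Rigotti, and Shannon (2021) prove this theorem by duality for compact metric type and state spaces, and show that its conclusion cannot be strengthened to exact extraction.

These results concern priors for which rents vanish whatever the agents' values. The work of Heifetz and Neeman (2006) and Chen and Xiong (2013) on genericity directs attention to the whole set of priors on the universal type space. There probabilistic independence can fail, and a prior can be singular with respect to the product of its marginals. Which of these priors allow the designer to extract the surplus? For the others, how much rent must be left?

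We answer both questions for private values. Our main result, Theorem~\ref{main}, is that for every prior
\[
\text{optimal revenue}=\max_q\Big\{\text{surplus of }q-\sum_i R_i(q)\Big\},
\]
where $R_i(q)$ is the most that agent $i$ can gain, under the allocation rule $q$, from deviations that no statistical test can detect. There is no compactness, continuity, density, or rank assumption on types. It follows that the surplus can be virtually extracted if and only if some efficient rule admits no profitable undetectable deviation. Probabilistic independence rules out all nontrivial undetectable deviations, so it suffices for extraction in expectation on any standard Borel type space. Under compactness and continuity, a short separation argument then recovers the uniform conclusion in Theorem~7 of Lopomo, Rigotti, and Shannon (2021).

With finitely many types the formula is linear programming duality. In general, duality yields only mechanisms with small expected regret, and with no common bound on their payments. The main work is to make incentives exact. Letting agents reoptimize is not enough, since each agent's response changes the problem faced by the others. We control this feedback with a potential function and small fines. This gives exact incentives, and nearly feasible allocations unless some agent has an exceptional type. We then average many such mechanisms, arranged so that at each profile at most one of them is far from feasible.

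The principle that only undetectable deviations constrain the designer is central to Rahman (2011, 2012), whose work is closest to ours. Rahman (2011) characterizes exact implementability of a given allocation on arbitrary type spaces by a condition on infinitesimally detectable deviations. Our result shows that for optimal revenue, exactly undetectable deviations suffice, even when several agents compete for the same goods. Gizatulina and Hellwig (2017) extend the McAfee--Reny characterization to abstract type spaces and prove genericity. Farinha Luz (2013) bounds revenue in rich type spaces and gives a condition under which the bound is achieved. Our dual variables are analogues of the flows of Cai, Devanur, and Weinberg (2016). With a continuum of types, strong duality is known for one buyer (Daskalakis, Deckelbaum, and Tzamos, 2017) and for independent buyers (Kolesnikov, Sandomirskiy, Tsyvinski, and Zimin, 2022), under regularity assumptions. We know of no earlier formula covering arbitrary correlated priors.

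For independent types, approximate incentives can be made exact using prices that hold the distribution of reports fixed; see Daskalakis and Weinberg (2012) and Cai, Oikonomou, Velegkas, and Zhao (2021). Our fines adapt that idea. We also use transfers in the manner of Groves (1973), and entropy smoothing as in Dughmi, Hartline, Kleinberg, and Niazadeh (2017).

Section 2 collects preliminaries. Section 3 sets up the model and states the main theorem. Section 4 gives the duality argument, and section 5 makes incentives and feasibility exact. Section 6 derives the results on surplus extraction. Section 7 discusses the remaining assumptions.

\section{Preliminaries}

All measurable spaces are standard Borel, and all sets and functions on them are Borel. We write $\mu\cdot c=\int c\,d\mu$, and $\Delta(B)$ for the probability measures on $B$. The Euclidean inner product and norm are $\ip{\cdot}{\cdot}$ and $|\cdot|$. A function on a product space is a \emph{step function} if it depends on each coordinate only through a finite partition. Step functions are dense in $L^1$ of any finite measure.

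We use the following form of the minimax theorem.

\begin{theorem}[Fan, 1953]\label{minimax}
Let $A$ be a nonempty compact convex subset of a Hausdorff topological vector space, and $B$ a nonempty convex set. If $F:A\times B\to\R$ is concave and upper semicontinuous in its first argument and convex in its second, then $\max_A\inf_B F=\inf_B\max_A F$.
\end{theorem}

The next standard fact takes the place of compactness and continuity assumptions.

\begin{lemma}\label{compact}
Let $\lambda\in\Delta(B)$, and let $\gamma_N$ be nonnegative measures on $B\times B$ with both marginals at most $L\lambda$. There is a nonnegative measure $\gamma$ with the same property such that, along a subsequence,
\[
\int\phi(t)\psi(s)\,\gamma_N(dt\,ds)\to\int\phi(t)\psi(s)\,\gamma(dt\,ds)
\]
for all $\phi\in L^1(\lambda)$ and all bounded $\psi$.
\end{lemma}

\begin{proof}
Give $B$ a compact metric topology generating its $\sigma$-algebra, and take a weakly convergent subsequence. The bounds on marginals pass to the limit, and the conclusion holds for continuous functions. In general, replace $\phi$ by a continuous $\phi'$ and then $\psi$ by a continuous $\psi'$. This changes each integral by at most $L\|\psi\|_\infty\|\phi-\phi'\|_1+L\|\phi'\|_\infty\|\psi-\psi'\|_1$, which can be made arbitrarily small.
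\end{proof}

\section{Set-up and Extraction Notions}

Agent $i\in\{1,\ldots,n\}$ has a type $t_i\in T_i$. After reports are made, the designer observes a signal $t_0\in T_0$, which may be trivial. The prior is any $P\in\Delta(T)$, where $T=T_0\times\cdots\times T_n$, and $\E$ denotes expectation. Let $\lambda_i$ be the marginal on $T_i$ and $S_i=\prod_{j\ne i}T_j$, the product including $T_0$. Agent $i$'s beliefs $\pi_i:T_i\to\Delta(S_i)$ are a fixed version of the conditional distribution.

The set of feasible allocations $Q\subseteq\prod_{i=1}^n\R^{d_i}_+$ is compact and convex, has nonempty interior, and allows free disposal: $0\le x'\le x\in Q$ implies $x'\in Q$. Let $Q_i$ be its $i$th projection. Choose units so that $|x_i|\le1$ on $Q$, and fix $\omega>0$ with $\omega\one\in Q$. Agent $i$'s payoff from $x$ and payment $p_i$ is $\ip{v_i(t_i)}{x_i}-p_i$, where $v_i:T_i\to\R^{d_i}$ is integrable. This covers combinatorial auctions, with the coordinates of $x_i$ giving the probabilities of the nonempty bundles.

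An \emph{allocation rule} is a map $q:T\to Q$. Its surplus is $W(q)=\sum_i\E\ip{v_i}{q_i}$, and it is \emph{efficient} if it maximizes $W$.

\begin{definition}
A \emph{mechanism} is an allocation rule $q$ with $P$-integrable payments $p_i:T\to\R$ such that, for each $i$ and all $t_i,s_i$ in a set of full $\lambda_i$-measure,
\begin{multline}\label{ic}
\pi_i(t_i)\cdot\big[\ip{v_i(t_i)}{q_i(t_i,\cdot)}-p_i(t_i,\cdot)\big]\\
\ge\max\Big\{0,\ \pi_i(t_i)\cdot\big[\ip{v_i(t_i)}{q_i(s_i,\cdot)}-p_i(s_i,\cdot)\big]\Big\}
\end{multline}
whenever both integrals converge absolutely. It is a \emph{finite mechanism} if $q$ and $p$ are step functions and \eqref{ic} holds for all $t_i,s_i\in T_i$.

Let $\Rev$ be the supremum of $\sum_i\E p_i$ over all mechanisms. \emph{Virtual extraction holds in expectation} if $\Rev=\max_qW(q)$.
\end{definition}

We describe a deviation by the joint distribution of the true type $t_i$ and the report $s_i$.

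\begin{definition}
An \emph{undetectable deviation} of agent $i$ is a nonnegative measure $\gamma$ on $T_i\times T_i$ whose marginals $\gamma^1,\gamma^2$ are bounded by a multiple of $\lambda_i$, such that
\begin{equation}\label{und}
\int\pi_i(t_i)\cdot F(s_i,\cdot)\,\gamma(dt_i\,ds_i)=\int\pi_i(s_i)\cdot F(s_i,\cdot)\,\gamma^2(ds_i)
\end{equation}
for all bounded $F:T\to\R$. Its \emph{gain} under $q$ is
\[
G_i(q,\gamma)=\int\ip{v_i(t_i)-v_i(s_i)}{\pi_i(t_i)\cdot q_i(s_i,\cdot)}\,\gamma(dt_i\,ds_i).
\]
Let $\Gamma_i$ be the set of undetectable deviations with $\gamma^1\le\lambda_i+\gamma^2$, and set
\[
R_i(q)=\sup_{\gamma\in\Gamma_i}G_i(q,\gamma)\in[0,\infty].
\]
\end{definition}

\noindent{\bf Note:} Condition \eqref{und} says that, given the report, everything else the designer sees is distributed as if the report were true. By monotone convergence it extends to all $P$-integrable $F$, with absolute convergence. The gain is the payoff from deviating when the agent is charged her reported value. The inequality defining $\Gamma_i$ says that the net mass leaving any set of types is at most its prior probability.

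\noindent{\bf Note:} The finite vector measure
\[
A\mapsto\int\big(v_i(t_i)-v_i(s_i)\big)\big(\pi_i(t_i)\cdot\one_A(s_i,\cdot)\big)\,d\gamma
\]
on $T$ vanishes on $P$-null sets, by \eqref{und}. Let $\rho_i^\gamma$ be its density, so that $G_i(q,\gamma)=\E\ip{\rho_i^\gamma}{q_i}$.

\begin{theorem}\label{main}
For every prior and all integrable values,
\[
\Rev=\max_q\Big\{W(q)-\sum_iR_i(q)\Big\}
=\inf_{(\gamma_i)\in\prod_i\Gamma_i}\E\Big[\max_{x\in Q}\sum_i\ip{v_i-\rho_i^{\gamma_i}}{x_i}\Big].
\]
For every $\varepsilon>0$, some finite mechanism has revenue at least $\Rev-\varepsilon$.
\end{theorem}

The vectors $v_i-\rho_i^{\gamma_i}$ are virtual values. For example, take one buyer whose value is uniform on $[0,1]$, and no signal. Let $\gamma$ put density $(1-h-s)^+/h$ on the pairs $(s+h,s)$. Then $\gamma\in\Gamma_1$ and $\rho_1^\gamma(s)=(1-h-s)^+$. As $h\to0$ we obtain the virtual value $2s-1$ of Myerson (1981).

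\section{Duality and Approximate Incentives}

We start with the upper bound on revenue.

\begin{lemma}\label{weak}
The maximum over $q$ in Theorem~\ref{main} is attained and equals the infimum there. Their common value $V^*$ satisfies $V^*\ge\Rev\ge0$.
\end{lemma}

\begin{proof}
Allocation rules form a weak$^*$ compact convex subset of $L^\infty(P)$, and each $\Gamma_i$ is convex. The function $\sum_i\E\ip{v_i-\rho_i^{\gamma_i}}{q_i}$ is affine in each of $q$ and $(\gamma_i)$, and weak$^*$ continuous in $q$. Theorem~\ref{minimax} and pointwise maximization give the first claim.

Take a mechanism, and let $U_i\ge0$ be the left side of \eqref{ic}. For $\gamma\in\Gamma_i$, integrate \eqref{ic} against $\gamma$ and use \eqref{und} with $F=\ip{v_i}{q_i}-p_i$. This gives $\gamma^1\cdot U_i\ge\gamma^2\cdot U_i+G_i(q,\gamma)$. Since $\gamma^1-\gamma^2\le\lambda_i$, we obtain $\E U_i\ge R_i(q)$. Revenue is $W(q)-\sum_i\E U_i$, and so is at most $V^*$. The null mechanism gives $\Rev\ge0$.
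\end{proof}

For the lower bound we first allow small violations of incentives.

\begin{definition}
A \emph{scheme} consists of finite message sets $M_j$ and maps $k_j:T_j\to M_j$ for $0\le j\le n$, an allocation $x:\prod_jM_j\to Q$, bounded payments $c_i:M_i\times S_i\to\R$, and integrable functions $U_i:T_i\to\R_+$, such that for all $t_i$ and all $a\in M_i$,
\[
U_i(t_i)\ge u_i(t_i,a):=\pi_i(t_i)\cdot\big[\ip{v_i(t_i)}{x_i(a,k_{-i})}-c_i(a,\cdot)\big].
\]
Here $k_j$ stands for $k_j(t_j)$. The \emph{regret} of the scheme is $\sum_i\E[U_i-u_i(t_i,k_i)]$, and its \emph{value} is $W(x\circ k)-\sum_i\E U_i$.
\end{definition}

\begin{lemma}\label{approx}
Suppose $R_i(q)<\infty$ for all $i$. For each $\delta>0$ there is a scheme with regret at most $\delta$, with $|W(x\circ k)-W(q)|\le\delta$, and with $\E U_i\le R_i(q)+\delta$ for all $i$. If $q$ is constant, $x$ can be taken to be the same constant.
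\end{lemma}

\begin{proof}
For each $j$ take a refining sequence of finite partitions generating the $\sigma$-algebra of $T_j$, and let $k_j^N$ assign to each point its cell at stage $N$. Let $x^N$ be the average of $q$ on each product cell, and $\E q$ on null cells. By martingale convergence, $q^N:=x^N\circ k^N\to q$ almost surely. Hence $W(q^N)\to W(q)$.

Fix $L\ge1$ and an agent $i$. We drop the index $i$, and write $t,s$ for elements of $T_i$ and $r$ for elements of $S_i$. For bounded payments $c$, let $U(t)=\max\{0,\max_au(t,a)\}$ and
\[
J_N(c)=\E U+L\,\E\big[U-u(t,k^N(t))\big].
\]
It suffices to prove
\begin{equation}\label{limsup}
\limsup_N\ \inf_cJ_N(c)\le R(q).
\end{equation}
Indeed, both terms of $J_N$ are nonnegative, so the lemma follows by taking first $L$ and then $N$ large.

Note that $(L+1)\E U$ is the maximum of $\sum_a\E[h_a(t)u(t,a)]$ over the weak$^*$ compact set of functions $h_a\ge0$ with $\sum_ah_a\le L+1$. Use Theorem~\ref{minimax} to exchange this maximum with the infimum over $c$. Since $\inf_cJ_N\ge0$, the terms linear in $c$ must vanish at a maximizing $h$. That is,
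\begin{equation}\label{balance}
\int h_a(t)\pi(t)\,\lambda(dt)=L\int_{\{k^N=a\}}\pi(t)\,\lambda(dt)\qquad\text{for every }a.
\end{equation}
In particular $\E h_a=L\lambda(k^N=a)$. Summing over nonnull cells, define
\[
\gamma_N=\sum_a(h_a\lambda)\otimes\lambda(\,\cdot\mid k^N=a),\qquad
\Theta_N(dt\,ds\,dr)=\gamma_N(dt\,ds)\,\pi(t)(dr).
\]
Then $\gamma_N^1\le(L+1)\lambda$, $\gamma_N^2=L\lambda$, and
\begin{equation}\label{JN}
\inf_cJ_N(c)=\int\ip{v(t)}{q^N(s,r)}\,d\Theta_N-L\,\E\ip{v}{q^N}.
\end{equation}
By \eqref{balance}, $\Theta_N(s\in A,\ r\in B)=LP(A\times B)$ whenever $A$ is a union of stage $N$ cells.

Pass to a subsequence attaining the limit superior in \eqref{limsup}, and then to a limit $\gamma$ as in Lemma~\ref{compact}. Define $\Theta$ from $\gamma$ in the same way. Taking $\phi(t)=\pi(t)(B)$ and $\psi=\one_A$ shows that $\Theta(s\in A,\ r\in B)=LP(A\times B)$ for every cell $A$ of every stage. Thus the $(s,r)$-marginal of $\Theta$ is $LP$. So $\gamma$ is undetectable, with $\gamma^2=L\lambda$ and $\gamma^1\le(L+1)\lambda$. Hence $\gamma\in\Gamma$, and
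\begin{equation}\label{Glim}
G(q,\gamma)=\int\ip{v(t)}{q(s,r)}\,d\Theta-L\,\E\ip{v}{q}.
\end{equation}

It remains to show that \eqref{JN} converges to \eqref{Glim}. For fixed $l$, Lemma~\ref{compact} applied on each stage $l$ cell gives
\[
\int\ip{v(t)}{q^l(s,r)}\,d\Theta_N\to\int\ip{v(t)}{q^l(s,r)}\,d\Theta.
\]
For $N\ge l$, the function $|q^N-q^l|$ depends on $s$ only through $k^N(s)$. So for any $K>0$,
\[
\int|v(t)|\,|q^N-q^l|(s,r)\,d\Theta_N\le KL\,\E|q^N-q^l|+2(L+1)\E\big[|v|\one_{\{|v|>K\}}\big].
\]
The same bound holds with $q,\Theta$ in place of $q^N,\Theta_N$. Letting $N$, then $l$, then $K$ tend to infinity proves \eqref{limsup}.
\end{proof}

Applying Lemma~\ref{approx} to a maximizer from Lemma~\ref{weak} gives, for every $\delta>0$, a scheme with regret at most $\delta$ and value at least $V^*-\delta$.

\section{Exact Incentives and Feasibility}

A \emph{contract} for agent $i$ is a pair consisting of a step function $S_i\to Q_i$ and a bounded payment $S_i\to\R$. In this section a \emph{menu} is a finite set of contracts that includes the null contract $(0,0)$. Suppose each agent reports a type and receives that type's best contract, evaluated at the other reports and the signal. Then \eqref{ic} holds for all types. The difficulty is that the resulting allocations need not be jointly feasible. We measure distance between allocations in the norm $\sum_i|x_i|$.

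\begin{definition}
An \emph{$\varepsilon$-system} consists of a menu for each agent and sets $B_i\subseteq T_i$ with $\lambda_i(B_i)\le\varepsilon$ such that, for every selection of optimal contracts,
\begin{itemize}
\item[(i)] expected revenue is at least $V^*-\varepsilon$;
\item[(ii)] the allocation at $t$ is within $\varepsilon$ of $Q$ whenever $t_i\notin B_i$ for all $i$.
\end{itemize}
\end{definition}

\begin{lemma}\label{system}
An $\varepsilon$-system exists for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1)$. Below, $o(1)$ refers to $\delta\to0$ with $\alpha$ fixed.

\emph{Step 1: strict incentives to reveal values coarsely.}
For each agent $i$ and coordinate $l$, choose finitely many thresholds $z$, none an atom of the distribution of $v_{il}$. Ask the agent whether $v_{il}>z$ for each of them. By martingale convergence, with enough thresholds there is a function $\hat v_i$ of the list of answers that, for truthful answers, approximates $v_i$ within $\alpha^2$ in $L^1$. Let $K$ bound all the $|\hat v_i|$.

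Consider the scheme that picks one question $(i,l,z)$ uniformly at random and, if the answer is yes, sells agent $i$ the quantity $\omega$ of coordinate $l$ at unit price $z$. With $U_i$ equal to the truthful payoff, it has zero regret. For almost every type, the truthful list is the unique best message.

Run this scheme with a small probability $\eta>0$, and a scheme from section 4 with probability $1-\eta$. Messages are pairs, and allocations, payments, and the $U_i$ are averaged. Choose $\eta$ small, independently of $\delta$. For every $\delta>0$ we obtain a scheme with regret at most $\delta$ and value at least $V^*-\alpha-\delta$. In it, $\hat v_i$ is a function on $M_i$, and
\begin{equation}\label{strict}
\E|v_i-\hat v_i(k_i)|\le\alpha^2,\qquad u_i(t_i,a)+2g_i(t_i)\chi_i(t_i,a)\le U_i(t_i).
\end{equation}
Here $\chi_i(t_i,a)$ is the indicator of $\hat v_i(a)\ne\hat v_i(k_i(t_i))$, and $g_i:T_i\to[0,1]$ is positive almost everywhere. Neither $g_i$ nor $K$ depends on $\delta$.

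Call $t_i$ \emph{regular} if $|v_i-\hat v_i(k_i)|\le\alpha$. Regular types have probability at least $1-\alpha$. Set $w_i(t_i)=v_i-\hat v_i(k_i)$ for regular types and $w_i(t_i)=0$ otherwise.

\emph{Step 2: a potential function.}
A strategy is a map $\sigma_i:T_i\to\Delta(M_i)$. Given $t$, draw messages $m_i\sim\sigma_i(t_i)$ independently, and set $m_0=k_0$. Define
\[
D_i=\sup_{|f|\le1}\E\big[f(m_i,t_{-i})-f(k_i,t_{-i})\big],
\]
which depends only on $\sigma_i$. Let $\tau_i(t_i)\le2$ be the $\ell^1$ distance between the distributions of $m_{-i}$ and $k_{-i}$ given $t_i$. Then
\begin{equation}\label{hybrid}
\E\tau_i\le\sum_{j\ne i}D_j,\qquad \big|\E[F(m)-F(k)]\big|\le\|F\|_\infty\sum_jD_j.
\end{equation}
To see this, take a bounded function of $(t_i,m_{-i})$, or of $m$, and replace $m_j$ by $k_j$ one agent at a time. At each step, averaging over the other messages leaves a function of $(m_j,t_{-j})$, to which the definition of $D_j$ applies.

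For $a\in M_i$ let
\[
X_i(a,t_{-i})=\E[x_i(a,m_{-i})\mid t_{-i}],\qquad
e_i(t_i,a)=\pi_i(t_i)\cdot\big[X_i(a,\cdot)-x_i(a,k_{-i})\big].
\]
Thus $|e_i(t_i,a)|\le\tau_i(t_i)$. Let $H(y)=-\sum_ay(a)\log y(a)$, and choose $\kappa\in(0,1]$ with $\kappa H\le\delta$ on every $\Delta(M_i)$. Define
\begin{align*}
\Phi(\sigma)={}&\sum_i\E\big[u_i(t_i,m_i)+g_i\chi_i(t_i,m_i)+\kappa H(\sigma_i(t_i))\big]\\
&+\sum_i\E\ip{w_i}{x_i(m)-x_i(m_i,k_{-i})}-n\alpha\sum_iD_i.
\end{align*}
The $i$th term of the second sum equals $\E\ip{w_i}{e_i(t_i,m_i)}\le\alpha\E\tau_i$. By \eqref{strict} and \eqref{hybrid},
\[
\Phi(\sigma)\le\sum_i\E\big[U_i-g_i\chi_i(t_i,m_i)\big]+n\delta-\alpha\sum_iD_i.
\]
On the other hand, the strategies $m_i=k_i$ give $\Phi\ge\sum_i\E U_i-\delta$.

Since $\Phi$ is continuous in $L^1$, we can fix a profile $\sigma$ of finite-valued strategies with $\Phi(\sigma)\ge\sup\Phi-\kappa\delta$. For this profile,
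\[
\sum_i\E[g_i\chi_i(t_i,m_i)]+\alpha\sum_iD_i\le(n+2)\delta.
\]
Because $g_i$ is fixed and almost surely positive, and $v_i$ is integrable, it follows that
\begin{equation}\label{small}
D_i=o(1),\qquad\E\chi_i(t_i,m_i)=o(1),\qquad\E[(|v_i|+K+1)\tau_i]=o(1).
\end{equation}

\emph{Step 3: fines.}
Fix $i$, and hold $\sigma_{-i}$ fixed. Let
\[
z_i(a,t_{-i})=\sum_{j\ne i}\E\big[\ip{w_j}{x_j(a,m_{-i})}\mid t_{-i}\big],
\]
so that $|z_i|\le(n-1)\alpha$. For $f:M_i\times S_i\to[-n\alpha,n\alpha]$ and a strategy $\sigma_i'$, set
\begin{align*}
b^f(t_i,a)&=u_i(t_i,a)+g_i\chi_i(t_i,a)+\ip{w_i}{e_i(t_i,a)}+\pi_i(t_i)\cdot[z_i(a,\cdot)-f(a,\cdot)],\\
\Lambda(\sigma_i',f)&=\E\big[\ip{b^f(t_i,\cdot)}{\sigma_i'(t_i)}+\kappa H(\sigma_i'(t_i))\big]+\E f(k_i,t_{-i}).
\end{align*}
Then $\Phi(\sigma_i',\sigma_{-i})$ differs from $\inf_f\Lambda(\sigma_i',f)$ by a constant. Strategies form a weakly compact convex subset of $L^2(\lambda_i)$. On this set $\Lambda(\cdot,f)$ is concave and norm continuous, hence weakly upper semicontinuous. By Theorem~\ref{minimax} and the choice of $\sigma$, there is $f_i$ with
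\[
\max_{\sigma_i'}\Lambda(\sigma_i',f_i)\le\inf_f\Lambda(\sigma_i,f)+2\kappa\delta\le\Lambda(\sigma_i,f_i)+2\kappa\delta.
\]
For $b\in\R^{M_i}$, the function $y\mapsto\ip{b}{y}+\kappa H(y)$ has the unique maximizer $y[b]$, with $y[b](a)$ proportional to $\exp(b(a)/\kappa)$. Its shortfall at any $y$ is $\kappa$ times the relative entropy of $y$ with respect to $y[b]$. By Pinsker's inequality this is at least $\frac\kappa2\|y-y[b]\|_1^2$. Writing $b_i=b^{f_i}(t_i,\cdot)$, we conclude that
\begin{equation}\label{pinsker}
\E\|\sigma_i(t_i)-y[b_i]\|_1^2\le4\delta.
\end{equation}

\emph{Step 4: menus.}
To each $y\in\Delta(M_i)$ associate the contract with allocation $\sum_ay(a)X_i(a,\cdot)$ and payment
\begin{multline*}
\sum_ay(a)\Big\{c_i(a,\cdot)+\ip{\hat v_i(a)}{X_i(a,\cdot)-x_i(a,k_{-i})}-z_i(a,\cdot)+f_i(a,\cdot)\Big\}\\
-\kappa H(y)-2n\alpha.
\end{multline*}
The allocation is a step function because $\sigma$ is finite-valued. The payoff of this contract to type $t_i$ is $\ip{b_i'}{y}+\kappa H(y)+2n\alpha$, where
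\[
b_i'(a)=u_i(t_i,a)+\ip{v_i(t_i)-\hat v_i(a)}{e_i(t_i,a)}+\pi_i(t_i)\cdot[z_i(a,\cdot)-f_i(a,\cdot)].
\]
In particular, every such contract, and also the null contract, gives payoff at most
\begin{equation}\label{rent}
U_i+(|v_i|+K)\tau_i+4n\alpha+\delta.
\end{equation}
The contract that puts all weight on $k_i(t_i)$ gives at least $u_i(t_i,k_i)-(|v_i|+K)\tau_i+\alpha$. The negative part of $u_i(t_i,k_i)$ has expectation at most $\delta$. So, by \eqref{small}, this payoff is positive outside a set of probability $o(1)$.

For a regular type,
\[
b_i'(a)-b_i(a)=\ip{\hat v_i(k_i)-\hat v_i(a)}{e_i(t_i,a)}-g_i\chi_i(t_i,a).
\]
This is zero when $\chi_i(t_i,a)=0$. It is nonpositive for all other $a$ provided $2K\tau_i\le g_i$, which fails with probability $o(1)$. For regular types satisfying that inequality, $y[b_i'](a)\ge y[b_i](a)$ whenever $\chi_i(t_i,a)=0$, and therefore
\[
\|y[b_i']-y[b_i]\|_1\le2\sum_a\chi_i(t_i,a)\,y[b_i](a).
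\]
The right side has expectation $o(1)$, by \eqref{small} and \eqref{pinsker}. Thus $\|y[b_i']-\sigma_i(t_i)\|_1\le\alpha/2$ outside a set of probability $\alpha+o(1)$.

Now restrict $y$ to a finite grid in $\Delta(M_i)$ containing the vertices, and add the null contract. As the grid becomes dense, each type's best grid points converge to the unique maximizer $y[b_i']$. So for small $\delta$ and a sufficiently fine grid, there is a set $B_i$ with $\lambda_i(B_i)\le2\alpha$ outside which every optimal contract is indexed by some $y$ with $\|y-\sigma_i(t_i)\|_1\le\alpha$.

\emph{Step 5: feasibility and revenue.}
The contracts indexed by $y_i=\sigma_i(t_i)$ yield the allocation $\E[x(m)\mid t]\in Q$. Hence optimal contracts yield an allocation within $n\alpha$ of $Q$ whenever $t_i\notin B_i$ for all $i$. Also, the expected value to agent $i$ of her allocation is at least
\[
\E\ip{v_i}{x_i(m)}-\alpha\E|v_i|-2\E[|v_i|\one_{B_i}].
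\]
In the first term, replace $v_i$ by $\hat v_i(k_i)$ and then by $\hat v_i(m_i)$. Next replace $m$ by $k$, and finally restore $v_i$. By \eqref{strict} and \eqref{hybrid},
\[
\E\ip{v_i}{x_i(m)}\ge\E\ip{v_i}{x_i(k)}-2\alpha^2-2K\,\E\chi_i(t_i,m_i)-K\sum_jD_j.
\]
Revenue is surplus less payoffs. By \eqref{small} and \eqref{rent}, it is at least
\[
V^*-\alpha-\sum_i\Big(2\alpha^2+4n\alpha+\alpha\E|v_i|+2\E[|v_i|\one_{B_i}]\Big)-o(1).
\]
Since $v_i$ is integrable and $\lambda_i(B_i)\le2\alpha$, taking first $\alpha$ and then $\delta$ small gives an $\varepsilon$-system.
\end{proof}

To restore feasibility, the designer could withhold the goods from everyone else whenever one agent has an exceptional type. This changes the menus, and so creates new exceptional types. We avoid the circularity by using each mechanism to handle the exceptional types of earlier ones.

\begin{lemma}\label{exact}
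There are finite mechanisms with revenue arbitrarily close to $V^*$.
\end{lemma}

\begin{proof}
We first claim that for each $\varepsilon>0$ there is $\beta(\varepsilon)>0$ with the following property. Given sets $C_j\subseteq T_j$ with $\lambda_j(C_j)\le\beta(\varepsilon)$ for $j=1,\ldots,n$, there are step functions $q:T\to\prod_iQ_i$ and $p:T\to\R^n$, and sets $A_j$ with $\lambda_j(A_j)\le2\varepsilon$, such that:
\begin{itemize}
\item[(a)] \eqref{ic} holds for all types, and revenue is at least $V^*-2\varepsilon$;
\item[(b)] $q(t)\in Q$ if $t_j\in C_j$ for some $j$;
\item[(c)] $q(t)$ is within $\varepsilon$ of $Q$ if $t_j\notin A_j$ for all $j$.
\end{itemize}
Fix an $\varepsilon$-system. In each contract of agent $i$, set the allocation to zero whenever $t_j\in C_j$ for some agent $j\ne i$. Replace the payment by a step function within $\beta$ in $L^1(P)$, leaving the null contract unchanged. Give each type a best modified contract, breaking ties in a fixed order. This defines step functions satisfying \eqref{ic}. If $t_j\in C_j$, only agent $j$ can receive anything, so (b) follows from free disposal.

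The menus are finite, so the largest change in a contract's payoff tends to zero in probability as $\beta\to0$, uniformly over the sets $C_j$. Each type has a positive payoff gap between its optimal and nonoptimal original contracts. Hence the probability that the chosen contract does not come from an originally optimal one tends to zero. Let $A_i$ be the union of this event and $B_i$. For small $\beta$ we have $\lambda_i(A_i)\le2\varepsilon$, and (c) follows from (b) and the definition of an $\varepsilon$-system. The original payments are bounded, so the loss in revenue also tends to zero. This proves the claim.

Fix $N$. Set $\varepsilon_N=1/N$ and, working backward,
\[
\varepsilon_{l-1}=\min\{\varepsilon_l,\ \beta(\varepsilon_l)/(2N)\}.
\]
Now work forward. For $l=1,\ldots,N$, apply the claim with $\varepsilon_l$ and $C_j^l=\bigcup_{l'<l}A_j^{l'}$ to obtain $(q^l,p^l)$ and sets $A_j^l$. This is possible because $C_j^1$ is empty and $\lambda_j(C_j^l)\le2N\varepsilon_{l-1}\le\beta(\varepsilon_l)$ for $l>1$.

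Consider any profile $t$, and let $l_0$ be the first index, if any, for which $t_j\in A_j^{l_0}$ for some $j$. For $l<l_0$, or for all $l$ if there is no such index, $q^l(t)$ is within $1/N$ of $Q$ by (c). For $l>l_0$ we have $q^l(t)\in Q$ by (b). Finally, $q^{l_0}(t)$ is within $n$ of $0\in Q$. Thus the average $(\bar q,\bar p)$ of these $N$ pairs has $\bar q(t)$ within $\theta=(n+1)/N$ of $Q$ at every profile.

So $0\le\bar q(t)\le x+\theta\one$ for some $x\in Q$. Since $\omega\one\in Q$, convexity and free disposal give $\bar q(t)/(1+\theta/\omega)\in Q$. Averaging and positive scaling preserve \eqref{ic}. Therefore $(\bar q,\bar p)/(1+\theta/\omega)$ is a finite mechanism, with revenue at least $(V^*-2/N)/(1+\theta/\omega)$. Let $N\to\infty$.
\end{proof}

Lemmas~\ref{weak} and~\ref{exact} together prove Theorem~\ref{main}.

\section{Detectability and Surplus Extraction}

We now return to extraction, starting with the condition of McAfee and Reny (1992).

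\begin{definition}
Agent $i$'s types satisfy \emph{probabilistic independence} if, for all $s\in T_i$ and $\mu\in\Delta(T_i)$, the equality $\pi_i(s)=\int\pi_i(t)\,\mu(dt)$ implies $\mu=\delta_s$.
\end{definition}

\begin{theorem}\label{extraction}
Let $P$ be any prior.
\begin{itemize}
\item[(i)] For given integrable values, virtual extraction holds in expectation if and only if some efficient $q$ has $G_i(q,\gamma)\le0$ for every agent $i$ and every undetectable deviation $\gamma$.
\item[(ii)] It holds for all integrable values if and only if every undetectable deviation of every agent is concentrated on the diagonal $\{t_i=s_i\}$.
\item[(iii)] The condition in (ii) holds if each agent's types satisfy probabilistic independence.
\end{itemize}
\end{theorem}

\begin{proof}
The maximum in Theorem~\ref{main} is attained and $R_i\ge0$. So $\Rev=\max W$ exactly when some efficient $q$ has $R_i(q)=0$ for all $i$. Every undetectable deviation has a positive multiple in $\Gamma_i$, which gives (i).

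Deviations on the diagonal have zero gain, so sufficiency in (ii) follows from (i). Conversely, suppose an undetectable $\gamma$ of agent $i$ has mass off the diagonal. Countably many sets separate the points of $T_i$, so $\gamma(A^c\times A)>0$ for some $A$. The restriction $\gamma'$ of $\gamma$ to $T_i\times A$ is also undetectable. Let $v_i=(2-\one_A)\one$, and let all other values be zero. Every efficient $q$ has $\ip{\one}{q_i}=b:=\max_{x\in Q}\ip{\one}{x_i}>0$ almost surely. By \eqref{und}, $G_i(q,\gamma')=b\,\gamma(A^c\times A)>0$, so extraction fails.

For (iii) we use disintegration, as in Lopomo, Rigotti, and Shannon (2021). Write $\gamma=\mu_s(dt)\gamma^2(ds)$. Applying \eqref{und} to a countable algebra generating the $\sigma$-algebra of $S_i$ gives $\int\pi_i(t)\,\mu_s(dt)=\pi_i(s)$ for $\gamma^2$-almost every $s$. Hence $\mu_s=\delta_s$ almost everywhere.
\end{proof}

\noindent{\bf Note:} The condition in (ii) is strictly weaker than probabilistic independence, even if every type has positive probability. Take one agent with types $0,1,2,\ldots$ and $\lambda(j)$ proportional to $3^{-j}$. Let $\pi(j)=\delta_j$ for $j\ge1$ and $\pi(0)=\sum_{j\ge1}2^{-j}\delta_j$. Only the report $0$ can be imitated, and doing so requires types $j\ge1$ in proportions $2^{-j}$. No multiple of $\lambda$ supplies these.

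Next consider the reduced form of McAfee and Reny (1992). There is one agent, with type space $T$, state space $S$, and beliefs $\pi:T\to\Delta(S)$. Type $t$ earns rent $v(t)$ in some given game, and the designer charges for participation. A \emph{fee menu} is a nonempty set $\mathcal C$ of bounded functions on $S$, and $\phi_{\mathcal C}(t)=\inf_{c\in\mathcal C}\pi(t)\cdot c$.

\begin{theorem}\label{reduced}
Let $T$ and $S$ be standard Borel, $\lambda\in\Delta(T)$, and $v\in L^1(\lambda)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\int(v(t)-v(s))\,d\gamma\le0$ for every undetectable deviation $\gamma$.
\item[(ii)] For each $\varepsilon>0$, some finite fee menu has $\E|v-\phi_{\mathcal C}|\le\varepsilon$.
\item[(iii)] For each $\varepsilon>0$, there is a countable fee menu such that almost every type has a cheapest fee, $v-\phi_{\mathcal C}\ge0$ almost surely, and $\E[v-\phi_{\mathcal C}]\le\varepsilon$.
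\end{itemize}
These statements hold for all $\lambda$ and $v$ if and only if types satisfy probabilistic independence.
\end{theorem}

\begin{proof}
Assume (i), and apply Lemma~\ref{approx} with $n=1$, $T_0=S$, $Q=[0,1]$, and $q\equiv1$, for which $R_1(q)=0$. The payments of the scheme form a finite fee menu $\mathcal C$. We have $(v-\phi_{\mathcal C})^+\le U$ and $(v-\phi_{\mathcal C})^-\le U-u(t,k)$. So $\E|v-\phi_{\mathcal C}|\le2\delta$, which gives (ii).

For a finite fee menu, let $c(s)$ be a cheapest fee for $s$. By \eqref{und},
\[
\gamma^1\cdot\phi_{\mathcal C}\le\int\pi(t)\cdot c(s)\,d\gamma=\gamma^2\cdot\phi_{\mathcal C}.
\]
This inequality passes to $L^1$ limits, so (ii) implies (i).

Assume (ii), and choose finite fee menus $\mathcal C_l$ with $\E|v-\phi_{\mathcal C_l}|\le\varepsilon8^{-l}$ for $l\ge1$. Lower the fees in $\mathcal C_l$ by $\varepsilon2^{-l}$ and take the union. By the Borel--Cantelli lemma, almost surely $|v-\phi_{\mathcal C_l}|\le\varepsilon4^{-l}$ for all large $l$. The payoffs $v-\phi_{\mathcal C_l}+\varepsilon2^{-l}$ are then eventually positive and tend to zero, so their supremum is positive and attained. Its expectation is at most $\varepsilon/2+\varepsilon/7$, which gives (iii). Conversely, (iii) implies (ii) by monotone convergence along finite submenus.

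Probabilistic independence gives (i), by Theorem~\ref{extraction}(iii). If instead $\pi(s)=\int\pi\,d\mu$ with $\mu\ne\delta_s$, then (i) fails for $\lambda=(\mu+\delta_s)/2$, $\gamma=\mu\otimes\delta_s$, and $v=\one_{T\setminus\{s\}}$.
\end{proof}

\noindent{\bf Note:} Without continuity, rents cannot be made uniformly small. Let $\pi(t)$ be binomial with two trials and success probability $t\in[0,1]$, and let $v=\one_{\{t>0\}}$. Probabilistic independence holds, since a mixture of these beliefs determines the mean and variance of $t$. But any fee acceptable to type $0$ leaves rent of at least $1-o(1)$ to types $t\downarrow0$.

With continuity, the uniform theorem is a consequence of Theorem~\ref{reduced}.

\begin{corollary}[McAfee and Reny, 1992; Lopomo, Rigotti, and Shannon, 2021]
Let $T$ and $S$ be compact metric, $v$ continuous, and $\pi$ weakly continuous. Under probabilistic independence, for each $\varepsilon>0$ there is a finite $\mathcal C\subseteq C(S)$ with $0\le v-\phi_{\mathcal C}\le\varepsilon$ on $T$.
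\end{corollary}

\begin{proof}
The functions $\phi_{\mathcal C}$ with $\mathcal C\subseteq C(S)$ finite form a convex cone in $C(T)$, since $\phi_{\mathcal C}+\phi_{\mathcal C'}=\phi_{\mathcal C+\mathcal C'}$. If $v$ is not in its closure, some finite signed measure $\nu$ satisfies $\nu\cdot(v-\phi_{\mathcal C})\ge1$ for all such $\mathcal C$. This contradicts Theorem~\ref{reduced}(ii) with $\lambda$ proportional to $|\nu|$, because bounded fees can be approximated by continuous ones in $L^1$ of the marginal on $S$. So some $\phi_{\mathcal C}$ is uniformly within $\varepsilon/2$ of $v$. Lower its fees by $\varepsilon/2$.
\end{proof}

\section{Discussion}

Theorem~\ref{main} places no restriction on the prior, but it does assume free disposal and private values. Free disposal is essential to our proof of Lemma~\ref{exact}, and we do not know whether the formula holds for nonexcludable public goods. Theorem~\ref{reduced} still applies to the rents from a given game in such settings. The assumption of private values cannot be dropped, as we now show.

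\noindent{\bf Example 1:} There are two bidders and one good. Bidder 1's type is $(a,b)$, uniform on $[0,1]\times\{0,1\}$. The designer's signal is binomial with two trials and success probability $a$. Bidder 1's value is $\theta(a)$, where $\theta:[0,1]\to[1,2]$ is continuous and approximately differentiable at almost no point; such functions exist by Jarn\'ik (1934). Bidder 2 has no private information, and her value is $3b$.

Efficiency gives the good to bidder 1 exactly when $b=0$. An undetectable deviation must report $a$ truthfully, and so has zero gain. Thus the condition of Theorem~\ref{extraction}(i) holds.

Consider any mechanism, and let $y(a,b)$ be bidder 1's interim probability of winning. Types $(a,0)$ and $(a,1)$ have the same value and belief, so for almost every $a$ they have the same payoff $U(a)$. Suppose $y(a,0)\ge2/3$ and $y(a,1)\le1/3$ on a set $A$ of positive measure. Shrinking $A$, we may assume that incentive constraints hold and payments are bounded on $A\times\{0,1\}$. Beliefs are Lipschitz in $a$. So there is $C$ such that, for $a,a'\in A$ with $d=\theta(a')-\theta(a)\ge0$,
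\[
U(a')\ge U(a)+\tfrac23d-C|a-a'|,\qquad U(a)\ge U(a')-\tfrac13d-C|a-a'|.
\]
These inequalities come from the reports $(a,0)$ and $(a',1)$. Adding them gives $d\le6C|a-a'|$. Then $\theta$ is Lipschitz on $A$, hence approximately differentiable almost everywhere on $A$, a contradiction.

So for almost every $a$, either $y(a,0)<2/3$ or $y(a,1)>1/3$. In either case the expected loss of surplus given $a$ is at least $1/6$. Every mechanism therefore earns at most the efficient surplus less $1/6$. \hfill$\diamondsuit$

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Cai, Y., N. Devanur, and S. M. Weinberg (2016), ``A Duality Based Unified Approach to Bayesian Mechanism Design,'' \emph{STOC}; arXiv:1812.01577.

Cai, Y., A. Oikonomou, G. Velegkas, and M. Zhao (2021), ``An Efficient $\varepsilon$-BIC to BIC Transformation and Its Application to Black-Box Reduction in Revenue Maximization,'' \emph{SODA}; arXiv:1911.10172.

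Chen, Y.-C., and S. Xiong (2013), ``Genericity and Robustness of Full Surplus Extraction,'' \emph{Econometrica} 81, 825--847.

Cr\'emer, J., and R. McLean (1985), ``Optimal Selling Strategies under Uncertainty for a Discriminating Monopolist When Demands Are Interdependent,'' \emph{Econometrica} 53, 345--361.

Cr\'emer, J., and R. McLean (1988), ``Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions,'' \emph{Econometrica} 56, 1247--1257.

Daskalakis, C., A. Deckelbaum, and C. Tzamos (2017), ``Strong Duality for a Multiple-Good Monopolist,'' \emph{Econometrica} 85, 735--767.

Daskalakis, C., and S. M. Weinberg (2012), ``Symmetries and Optimal Multi-Dimensional Mechanism Design,'' \emph{EC}; arXiv:1112.4006.

Dughmi, S., J. Hartline, R. Kleinberg, and R. Niazadeh (2017), ``Bernoulli Factories and Black-Box Reductions in Mechanism Design,'' \emph{STOC}; arXiv:1703.04143.

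Fan, K. (1953), ``Minimax Theorems,'' \emph{Proceedings of the National Academy of Sciences} 39, 42--47.

Farinha Luz, V. (2013), ``Surplus Extraction with Rich Type Spaces,'' \emph{Journal of Economic Theory} 148, 2749--2762.

Gizatulina, A., and M. Hellwig (2017), ``The Generic Possibility of Full Surplus Extraction in Models with Large Type Spaces,'' \emph{Journal of Economic Theory} 170, 385--416.

Groves, T. (1973), ``Incentives in Teams,'' \emph{Econometrica} 41, 617--631.

Heifetz, A., and Z. Neeman (2006), ``On the Generic (Im)Possibility of Full Surplus Extraction in Mechanism Design,'' \emph{Econometrica} 74, 213--233.

Jarn\'ik, V. (1934), ``Sur les nombres d\'eriv\'es approximatifs,'' \emph{Fundamenta Mathematicae} 22, 4--16.

Kolesnikov, A., F. Sandomirskiy, A. Tsyvinski, and A. Zimin (2022), ``Beckmann's Approach to Multi-Item Multi-Bidder Auctions,'' working paper.

Lopomo, G., L. Rigotti, and C. Shannon (2021), ``Detectability, Duality, and Surplus Extraction,'' arXiv:1905.12788, version of August 2021.

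McAfee, R. P., and P. Reny (1992), ``Correlated Information and Mechanism Design,'' \emph{Econometrica} 60, 395--421.

Myerson, R. (1981), ``Optimal Auction Design,'' \emph{Mathematics of Operations Research} 6, 58--73.

Rahman, D. (2011), ``Detecting Profitable Deviations,'' working paper, University of Minnesota.

Rahman, D. (2012), ``Surplus Extraction on Arbitrary Type Spaces,'' working paper, University of Minnesota.

\endgroup

\end{document}
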